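# Secret-Key Generation Using Sources with Adversarial Memory and Leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the compound model of secret-key generation, the law of the source is unknown but is the same for all samples. For that model, single-letter capacity formulas are known only under conditions such as degradedness. In this work, the law of each sample may be chosen from a known set by an adversary who has seen all previous samples. The eavesdropper also receives an arbitrary rate-limited function of the whole source. We determine the secret-key capacity for every uncertainty set and every leakage rate, when the discussion is one-way apart from a feedback message of vanishing rate. The formula is single-letter and computable, and it requires no degradedness. No feedback is needed if the possible channels between the legitimate terminals have a noisiest member. For degraded sources the formula has a closed form, in which the cost of memory is a single mutual information.

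## I. Introduction

Two terminals that observe correlated data can agree on a Secret-Key (SK) by public discussion [1], [2]. For a known independent and identically distributed (iid) source and one-way discussion, Ahlswede and Csiszár gave a single-letter formula for the capacity [2]. In applications the source is never known exactly. One would therefore like an equally explicit formula for the rate that can be guaranteed under uncertainty.

Tavangaran, Boche and Schaefer [3] studied compound sources, which are iid with a law from a known set. They obtained a single-letter lower bound, a multi-letter capacity formula, and a single-letter formula for degraded sources with finitely many marginals. Infinite compound sets with a communication constraint were treated in [4], and an arbitrarily varying eavesdropper's channel in [5]. For sources with memory and a known law there is an information-spectrum formula [6].

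A physical source can be unknown and have memory at the same time. The standard cryptographic model of this situation is due to Santha and Vazirani [7]. Its distributed version was studied in [8], without public discussion. A second standard threat is an eavesdropper who stores a bounded number of arbitrary bits about the source [9]. Privacy amplification against such an eavesdropper was analyzed in [10].

The two threats are related. An adversary who controls the law of future samples can use this control to signal past samples to the eavesdropper. The entropy accumulation theorem [11] excludes such signalling by a Markov assumption.

In this work both threats are admitted, and the capacity is determined. The uncertainty set may be infinite, may have infinitely many marginals, and need not be degraded. To our knowledge, no capacity formula was known for this model, even for a known non-degraded iid source with leakage. The uncertainty class is larger than that of [3], and our results do not give a single-letter formula for the iid compound capacity. They show that the problem becomes exactly solvable when the iid assumption is dropped.

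Several ingredients are borrowed. Layered key generation goes back to [2], [12], and layered schemes for several eavesdroppers appear in [13]. Signalling through constrained actions was analyzed in [14]. We construct our attack with the random binning method of [15], and we change measures in the manner of [16]. The new steps are a bound on the eavesdropper's equivocation at two layers with one common auxiliary variable, and a causal attack that meets this bound against every protocol.

Section II defines the model and Section III states the results. Section IV contains the proofs, and Section V concludes.

*Notation:* All alphabets are finite, logarithms are to base 2, and $h$ is the binary entropy function. PD stands for probability distribution and RV for random variable. The total variation distance is $\|P-Q\|$, and $[x]^+=\max\{x,0\}$. For RVs $A,B$, the RV $P(A|B)$ is the conditional probability mass function evaluated at $(A,B)$. A subscript on $H$ or $I$ names the underlying PD. We write $A-B-C$ for a Markov chain. A sequence is *negligible* if it vanishes faster than every power of $1/n$.

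## II. SK Generation Model

Let $\mathcal P$ be a non-empty compact convex set of PDs on $\mathcal X\times\mathcal Y\times\mathcal Z$. Its sets of marginals are denoted by $\mathcal P_{XY}$ and $\mathcal P_X$. Let $R\ge0$.

**Definition 1.** A *source of length $n$* in the class $\mathfrak S=(\mathcal P,R)$ is a tuple of RVs $(X^n,Y^n,Z^n,L)$ such that $L$ takes at most $2^{nR}$ values and
$$P_{X_iY_iZ_i|X^{i-1}Y^{i-1}Z^{i-1}}\in\mathcal P$$
for every $i$ and every past of positive probability. Alice observes $X^n$, Bob observes $Y^n$, and Eve observes $(Z^n,L)$.

Suppose that a device selects a state from a compound set before each sample, by a randomized rule that depends on the entire past. It then produces such a source, where $\mathcal P$ is the closed convex hull of the compound set. The leakage $L$ may depend on all samples in any way.

**Definition 2.** In a *protocol*, Alice and Bob use private randomness, independent of each other and of the source. They exchange public messages from fixed finite alphabets, with transcript $F$, and then output keys $K_A,K_B\in\mathcal K$. The *feedback size* is the product of the alphabet sizes of Bob's messages. The protocol is *one-way* if Bob sends nothing.

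Randomization cannot be dispensed with, because no fixed function of a binary Santha–Vazirani source is nearly uniform [7]. As in [3], secrecy is measured by the security index $\operatorname{sec}(K|\Omega)=\log|\mathcal K|-H(K|\Omega)$.

**Definition 3.** A rate $R_{\rm sk}\ge 0$ is *achievable* if the following holds for all $\delta>0$ and all large $n$. There is a protocol with feedback size at most $2^{n\delta}$ and $\frac1n\log|\mathcal K|>R_{\rm sk}-\delta$ such that every source of length $n$ in $\mathfrak S$ satisfies
$$\Pr(K_A\ne K_B)<\delta,\qquad \operatorname{sec}(K_A|Z^n,L,F)<\delta .$$
The supremum of the achievable rates is $C^{\rm fb}(\mathfrak S)$. If only one-way protocols are allowed, it is $C^{\to}(\mathfrak S)$.

The capacity will be the value of a single-letter game, whose strategies are defined next.

**Definition 4.** A *test channel* $\kappa$ is a stochastic matrix from $\mathcal X$ to a finite set $\mathcal V$, together with a function $U$ of its output $V$ and a function $T$ of $U$.

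An *attack* $a$ is a PD of RVs $(S,W,X,Y,Z)$ such that $P_{XYZ|S=s}\in\mathcal P$ for all $s$ and $W-(S,X,Z)-Y$. We put $E=(Z,S,W)$. The attacks with $XY$-marginal $p$ form the set $\mathcal A(p)$, and those with $X$-marginal $q$ form the set $\mathcal A(q)$.

When a test channel and an attack are combined, $V$ is generated from $X$ alone. We define
$$e_1=H(V|U,E),\qquad e_0=H(V|T,Z)+I(X;E|V,Z)-I(S;X,Z)-R .$$
For $p\in\mathcal P_{XY}$ and $a\in\mathcal A(p_X)$, let
$$\Phi(\kappa,a,p)=\max\{e_1-H_p(V|U,Y),\; e_0-H_p(V|T,Y)\}.$$

## III. SK Capacity Results

The main result holds for every class $\mathfrak S$.

**Theorem 1.** It holds that
$$C^{\rm fb}(\mathfrak S)=\inf_{p\in\mathcal P_{XY}}\ \sup_{\kappa}\ \inf_{a\in\mathcal A(p)}\Phi(\kappa,a,p),\tag{1}$$
where, written out,
$$\Phi=\max\left\{\begin{array}{l} I(V;Y|U)-I(V;E|U),\\[2pt] I(V;Y|T)-I(V;Z|T)+I(X;E|V,Z)-I(S;X,Z)-R\end{array}\right\}.$$
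One message of $O(\sqrt n\log n)$ bits from Bob is sufficient. If $R$ is rational and $\mathcal P$ is described by finitely many polynomial inequalities with rational coefficients, then an algorithm computes $C^{\rm fb}(\mathfrak S)$ from this description to any prescribed precision.

*Proof sketch:* The RV $S$ is the state of the source, and $W$ is a description of $X$ that the adversary tries to convey to Eve. The states can carry $I(S;X,Z)$ bits per sample, and the leakage carries $R$ further bits.

Alice passes $X^n$ through $\kappa$. She reveals $T^n$, and she sends hash values of $U^n$ and $V^n$. The first entry of $\Phi$ is the key rate that remains if Eve learns $U^n$ and $E^n$. The second entry charges the adversary for conveying $E^n$. The same protocol attains whichever entry is larger.

For the converse, the states are made to encode a hash of all earlier descriptions. The resulting source looks memoryless to Alice and Bob, but Eve can list-decode the key. A fixed-point argument matches the attack to the auxiliary RVs induced by the protocol. ∎

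For a singleton $\mathcal P$ and $R=0$, taking $T=U$ and constant $S,W$ shows that (1) is the formula of [2].

The feedback only serves to tell Alice how noisy Bob's observation is. For $q\in\mathcal P_X$, let $\mathcal I(q)=\{p\in\mathcal P_{XY}:p_X=q\}$.

**Theorem 2.** It holds that
$$C^\to(\mathfrak S)\ge\inf_{q\in\mathcal P_X}\sup_\kappa\inf_{a\in\mathcal A(q)}\max\Big\{e_1-\max_{p\in\mathcal I(q)}H_p(V|U,Y),\ e_0-\max_{p\in\mathcal I(q)}H_p(V|T,Y)\Big\},\tag{2}$$
$$C^\to(\mathfrak S)\le\inf_{p\in\mathcal P_{XY}}\sup_\kappa\inf_{a\in\mathcal A(p_X)}\Phi(\kappa,a,p).\tag{3}$$
The bounds coincide if each $\mathcal I(q)$ has a noisiest member, meaning that every other channel $p_{Y|X}$ in $\mathcal I(q)$ is less noisy than it. In particular, if Bob's channel is known, then $C^\to(\mathfrak S)=C^{\rm fb}(\mathfrak S)$ and both equal (1).

For degraded sources the test channel can be eliminated. For $p\in\mathcal P_{XY}$ and $a\in\mathcal A(p_X)$, put
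$$G(p,a)=\big[I_p(X;Y)-I_a(X;Z)-I_a(S;X,Z)-R\big]^+ .$$
Call the pair $(p,a)$ *degraded* if the channel from $X$ to $(S,Z)$ is a stochastically degraded version of $p_{Y|X}$.

**Theorem 3.** It holds that $C^\to(\mathfrak S)\ge\inf_{p,a}G(p,a)$, and $C^\to(\mathfrak S)\le G(p,a)$ for every degraded pair. If all pairs are degraded, then $C^\to(\mathfrak S)=\inf_{p,a}G(p,a)$.

This is the counterpart of [3, Theorem 3]. The term $I(S;X,Z)$ is the price of memory, and it can consume the entire key.

*Example 1.* Let $0<\alpha,\beta<1/2$. Suppose that $\Pr(X_i=1|\text{past})\in[\alpha,1-\alpha]$, that Bob observes $X^n$ through a binary symmetric channel with crossover probability $\beta$, and that Eve observes nothing. Then
$$C^\to=C^{\rm fb}=[h(\alpha)-h(\beta)]^+ .$$
The lower bound follows from $I(X;Y)-I(S;X)=H(X|S)-H(X|Y)\ge h(\alpha)-h(\beta)$. For the upper bound, let $S$ be a uniform bit and let $X$ differ from $S$ with probability $\max\{\alpha,\beta\}$. This gives a degraded pair.

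By contrast, the iid compound source with $\Pr(X=1)\in\{\alpha,1-\alpha\}$ has capacity $h(\alpha+\beta-2\alpha\beta)-h(\beta)$ by [3]. This is always positive.

*Example 2.* A leaked bit need not cost a key bit. Let $\mathcal P$ be a singleton with binary $X$. Let $\kappa$ be a binary symmetric channel with crossover probability $\alpha$, let $T,U$ be constant, and put $\lambda=(1-2\alpha)^2$. The strong data processing inequality [21] gives $I(V;E|Z)\le\lambda I(X;E|Z)$. Averaging the entries of $\Phi$ with weights $1-\lambda$ and $\lambda$ then yields
$$C^\to\ge I(V;Y)-I(V;Z)-\lambda R .$$

## IV. Proofs

Subsection IV-A collects standard tools and reduces the alphabets. Subsection IV-B proves a security lemma and an attack lemma. Subsection IV-C proves the theorems.

### A. Preliminaries

**Lemma 1** ([18]). If $\|P_{AB}-P_{A'B'}\|\le\eta$ and $A,A'$ take values in a set of size $d$, then
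$$|H(A|B)-H(A'|B')|\le\mu_d(\eta):=2\eta\log d+(1+\eta)h\big(\tfrac{\eta}{1+\eta}\big).$$

**Lemma 2** ([19] and Fano's inequality). Let $P$ be a product PD and $Q$ any PD on $\mathcal C^n$. They have a coupling with expected Hamming distance at most $\sqrt{nD(Q\|P)}$. If two random strings have expected Hamming distance at most $\eta n\le n/2$, then each has entropy at most $n(\eta\log|\mathcal C|+h(\eta))$ given the other.

By Jensen's inequality, the first assertion also holds for conditional PDs and conditional divergence. By the second, replacing one string by the other in a conditional entropy changes it by $n$ times a quantity that vanishes with $\eta$.

**Lemma 3.**

a) (Leftover hashing, see [20].) Suppose that $P(V|\Omega)\le2^{-k}$ with probability at least $1-\beta$. Let $g$ be a uniformly random function into a set of size $m$, independent of $(V,\Omega)$. Then the law of $(g(V),\Omega,g)$ is within $2\beta+\sqrt{m2^{-k}}$ of the law in which $g(V)$ is replaced by an independent uniform RV.

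b) If $N$ takes at most $m$ values, then $P(V|\Omega,N)\le\lambda mP(V|\Omega)$ with probability at least $1-1/\lambda$.

Part b) follows from $P(V|\Omega,N)\le P(V|\Omega)/P(N|\Omega)$.

**Lemma 4.** Let $Q$ be $P$ conditioned on an event of probability $\gamma$. Then $D(Q\|P)=\log\frac1\gamma$, and for all RVs $A,B$,
$$0\le\mathbb E_Q[-\log P(A|B)]-H_Q(A|B)\le\log\tfrac1\gamma .$$

The middle expression is a conditional divergence, so the lemma follows from the chain rule.

We use two further identities. Since $V-X-E$ holds and $T,U$ are functions of $V$, the chain rule gives
$$e_0=H(X,Z|S)+H(V|X)-H(T,Z)-H(X|V,E)-R.\tag{4}$$
With $r(a):=H(S)+H(W|S,X,Z)+R$, it also gives
$$\Phi=\max\{H(Y|U)-H(E|U),\ H(Y|T)-H(Z|T)-r(a)\}+H(E|V)-H(Y|V).\tag{5}$$
In (5) the terms that involve $Y$ are evaluated under $p$.

**Lemma 5.**

a) Fix $\kappa$. For every attack there is one with the same $P_{XYZ}$, $e_0$ and $e_1$, and with $|\mathcal S|\le|\mathcal X||\mathcal Y||\mathcal Z|+2$ and $|\mathcal W|\le|\mathcal X||\mathcal Z|+2$.

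b) Fix $p$ and $\eta\in(0,1)$, and let $N_\eta=\lceil|\mathcal X|/\eta\rceil^{|\mathcal X|}$. For every $\kappa$ there is a test channel $\kappa'$ with alphabet $\{1,\dots,N_\eta\}^3$, whose $T$ and $U$ are the first and the first two coordinates, such that
$$|\Phi(\kappa,a,p)-\Phi(\kappa',a,p)|\le8\mu_{|\mathcal X|}(\eta)\quad\text{for all }a\in\mathcal A(p_X).$$

*Proof.* a) For each $s$, apply Carathéodory's theorem to $W$, preserving $P_{XZ|S=s}$, $H(V|U,E,S=s)$ and $H(X|V,E,S=s)$. Then apply it to $S$, preserving $P_{XYZ}$, $H(V|U,E)$ and $H(X,Z|S)-H(X|V,E)$. By (4), $e_0$ and $e_1$ are unchanged.

b) Divide the simplex of PDs on $\mathcal X$ into at most $N_\eta$ convex cells of diameter at most $\eta$. Let $T'$ be the cell of $P_{X|T}$. Let $U'$ consist of $T'$ and the cell of $P_{X|U}$, and let $V'$ consist of $U'$ and the cell of $P_{X|V}$. Each new posterior of $X$ is an average of old posteriors from one cell, so it is within $\eta$ of the old posterior.

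We have $H(E|U)=I(X;E|U)+H(E|X)$. By Lemma 1, the mutual information of any channel changes by at most $2\mu_{|\mathcal X|}(\eta)$ when its input PD changes by $\eta$. Hence $H(E|U)$ changes by at most this amount. The same holds for the other conditional entropies in (5), and each entry contains four of them. ∎

### B. Security and Attack Lemmas

Let $\pi$ map a PD either to its $XY$-marginal or to its $X$-marginal. Let $\hat P$ be the joint type of $(X^n,Y^n)$. The first lemma shows that, with high probability, Eve is uncertain about $V^n$ at one of the two layers.

**Lemma 6.** Fix a test channel $\kappa$, a PD $\theta$, reals $c_0,c_1$ and $\eta,\epsilon>0$. Assume that every attack with $\|\pi(P_{XYZ})-\theta\|\le3\eta$ satisfies $e_1\ge c_1+\epsilon$ or $e_0\ge c_0+\epsilon$. Then there is $c>0$ with the following property. For every $n$ and every source in $\mathfrak S$, if $V^n$ is generated from $X^n$ by $\kappa^n$, then the event
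$$\|\pi(\hat P)-\theta\|\le2\eta,\qquad P(V^n|U^n,Z^n,L)>2^{-nc_1},\qquad P(V^n|T^n,Z^n,L)>2^{-nc_0}$$
has probability at most $2^{-cn}$.

*Proof.* Suppose that the probability exceeds $2^{-cn}$, and let $Q$ be the law conditioned on the event. By Lemma 4,
$$H_Q(V^n|U^n,Z^n,L)<nc_1,\qquad H_Q(V^n|T^n,Z^n,L)<nc_0 .$$
The conditional divergence of $Q_{V^n|X^nY^nZ^nL}$ from $\kappa^n$ is at most $cn$. Keep the law $Q$ of $(X^n,Y^n,Z^n,L)$, but generate $V^n$ afresh by $\kappa^n$. By Lemma 2, for small $c$ the two entropies are now less than $n(c_1+\epsilon/2)$ and $n(c_0+\epsilon/2)$. All entropies below refer to this new law.

Let $I$ be an independent uniform index. Put $(X,Y,Z,V)=(X_I,Y_I,Z_I,V_I)$ and
$$S=(I,X^{I-1},Z^{I-1}),\qquad W=(L,V^{I-1},V_{I+1}^n,Z_{I+1}^n).$$
Then $V-X-(S,W,Y,Z)$ holds, with channel $\kappa$. Since conditioning reduces entropy,
$$H(V^n|U^n,Z^n,L)=\sum_iH(V_i|V^{i-1},U^n,Z^n,L)\ge nH(V|U,E).$$
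For the outer layer,
$$\begin{aligned}H(V^n|T^n,Z^n,L)&\ge H(X^n,Z^n)+H(V^n|X^n)-H(T^n,Z^n)-H(L)-H(X^n|V^n,Z^n,L)\\ &\ge n\big[H(X,Z|S)+H(V|X)-H(T,Z)-R-H(X|V,E)\big].\end{aligned}$$
Here we used the chain rule identities $H(X^n,Z^n)=nH(X,Z|S)$ and $H(X^n|V^n,Z^n,L)=nH(X|V,E)$. By (4), the single pair $(S,W)$ therefore gives both $e_1<c_1+\epsilon/2$ and $e_0<c_0+\epsilon/2$.

It remains to turn this PD into an attack. Apply the chain rule to $D(Q_{X^nY^nZ^n}\|P_{X^nY^nZ^n})\le cn$. Pinsker's inequality and the convexity of $\mathcal P$ show that the expected distance of $Q_{XYZ|S}$ from $\mathcal P$ is at most $\sqrt c$. Moreover, $\pi(Q_{XYZ})=\mathbb E_Q\,\pi(\hat P)$ is within $2\eta$ of $\theta$.

Replace each $Q_{XYZ|S=s}$ by a nearest member of $\mathcal P$, and generate $W$ by $Q_{W|SXZ}$, extended arbitrarily where it is undefined. This is an attack. The laws of $(X,Y,Z)$ and of $(S,W,X,Z,V)$ have moved by at most $\sqrt c$. By Lemma 1 and (4), the attack contradicts the assumption if $c$ is small. How small $c$ must be does not depend on $n$ or on the source. ∎

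For the second lemma, let $a_1,\dots,a_B$ be attacks with common alphabets $\mathcal S,\mathcal W$. Put $r_b=r(a_b)$ and $\bar r=\log(|\mathcal S||\mathcal W|)+R$. Let $n=B\ell$, and divide the positions into $B$ consecutive blocks of length $\ell$.

In the *memoryless experiment*, the tuples $(S_i,W_i,X_i,Y_i,Z_i)$ are independent and have law $a_b$ in block $b$. A protocol is run on $(X^n,Y^n)$, and we write $K=K_A$. For $0\le j\le B$, let $O_j$ be the string whose $i$-th letter is $E_i$ for $i\le j\ell$ and $Z_i$ for $i>j\ell$.

**Lemma 7.** Let $\epsilon>0$ and $t\in\mathbb R$. Assume that the protocol has security index less than $\delta$ for every source in $\mathfrak S$. Let $\gamma$ be the probability, in the memoryless experiment, that
$$-\log P(K,E^n|O_j,F)\le t+\ell\sum_{b>j}r_b\quad\text{for all }0\le j\le B.\tag{6}$$
Then
$$\gamma\le\sqrt\delta+\nu_\ell+(B+1)\,8^B\,2^{t+\ell\bar r+2\epsilon n}/|\mathcal K|,$$
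where $\nu_\ell\to0$ as $\ell\to\infty$, and $\nu_\ell$ depends neither on the protocol nor on $t$.

*Proof.* Let $S^{(b)},W^{(b)}$ be the strings in block $b$, and let $M^{(b)}=(S^{(b)},W^{(b)})$. Choose independent uniformly random functions, denoted jointly by $g$, and define the tags
$$\Xi'_b=g'_b(M^{(<b)},S^{(b)}),\qquad \Xi''_b=g''_b(M^{(\le b)}),\qquad L_b=g'''_b(M^{(\le b)}).$$
Their ranges have size $\max\{1,\lfloor2^{\ell x}\rfloor\}$, where $x$ equals $H(S)-\epsilon$, $H(W|S,X,Z)-\epsilon$ and $R$, respectively, under $a_b$. Put $L=(L_1,\dots,L_B)$, and let $\Xi$ collect all $\Xi'_b$ and $\Xi''_b$.

*The attack.* We apply Lemma 3a and the law of large numbers. The tag $\Xi'_b$ is asymptotically uniform and independent of $g$ and the earlier blocks. The tag $\Xi''_b$ is asymptotically uniform and independent of $g$, the earlier blocks, and the $(S,X,Y,Z)$-strings of block $b$.

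Factor the joint law block by block, in the order
$$\Xi'_b,\quad S^{(b)},\quad (X,Y,Z)^{(b)},\quad \Xi''_b,\quad W^{(b)},\quad L_b .$$
Replace the factors of $\Xi'_b$ and $\Xi''_b$ by uniform PDs. Keep all other factors, extended arbitrarily where they are undefined. The modified law is within $o(1)$ of the original law, and under it $\Xi$ can be drawn in advance.

Now fix $(g,\Xi)$ in the modified law. Given the earlier blocks, the string $S^{(b)}$ and the earlier samples of block $b$, the $i$-th sample has law $P_{XYZ|S=S_i}\in\mathcal P$. Since $\mathcal P$ is convex, $(X^n,Y^n,Z^n,L)$ is a source in $\mathfrak S$.

Put $\Omega=(Z^n,L,F,g,\Xi)$. By the security assumption and Pinsker's inequality, $K$ is within $\sqrt\delta$ of being uniform and independent of $\Omega$ under the modified law. In the memoryless experiment the same holds with distance $\sqrt\delta+\nu_\ell$.

*Eve's list.* We work in the memoryless experiment, where $g$ is independent of the samples and of $(F,K)$. Let $\Lambda$ be the set of keys $k$ for which some string $m$ reproduces all tags and satisfies (6) together with $k$, $Z^n$ and $F$. The set $\Lambda$ is a function of $\Omega$, and $\Pr(K\in\Lambda)\ge\gamma$.

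The true string $m$ contributes at most $2^t$ keys, by (6) with $j=B$. Next consider the strings that first differ from the true one in block $j+1$. They all have the true value of $O_j$. Hence at most $2^{t+\ell\sum_{b>j}r_b}$ such pairs $(k,m)$ satisfy (6). Each of them reproduces the tags of the blocks $b\ge j+2$ with probability at most
$$8^B\,2^{-\ell\sum_{b\ge j+2}(r_b-2\epsilon)}.$$
Summing over $j$ gives $\mathbb E|\Lambda|\le(B+1)8^B2^{t+\ell\bar r+2\epsilon n}$. An independent uniform key lies in $\Lambda$ with probability $\mathbb E|\Lambda|/|\mathcal K|$, and the claim follows. ∎

### C. Proof of Main Results

*Proof of Theorems 1 and 2.* Part a) proves the lower bounds and part b) the upper bounds. Part c) proves the remaining claims.

**Part a) Achievability.** Let $\pi$ be the $XY$-marginal for Theorem 1 and the $X$-marginal for Theorem 2. For a test channel $\kappa$ and $\theta\in\pi(\mathcal P)$, let $h_1$ and $h_0$ be the maxima of $H_p(V|U,Y)$ and $H_p(V|T,Y)$ over all $p\in\mathcal P_{XY}$ with $\pi(p)=\theta$. Then $h_0\ge h_1$. In both cases the rate to be achieved is
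$$C_*=\inf_\theta\sup_\kappa\inf_{a\in\mathcal A(\theta)}\max\{e_1-h_1,\ e_0-h_0\}.$$
We may assume that $C_*>0$. Let $0<6\epsilon<C_*$.

For each $\theta$, choose $\kappa_\theta$ such that the inner infimum exceeds $C_*-\epsilon$, and fix the corresponding numbers $h_0,h_1$. There is $\eta_\theta>0$ with the following two properties.

1. Every attack with $\|\pi(P_{XYZ})-\theta\|\le3\eta_\theta$ satisfies $\max\{e_1-h_1,e_0-h_0\}\ge C_*-2\epsilon$.
2. Every $p\in\mathcal P_{XY}$ with $\|\pi(p)-\theta\|\le3\eta_\theta$ satisfies $H_p(V|U,Y)\le h_1+\epsilon/4$ and $H_p(V|T,Y)\le h_0+\epsilon/4$.

Both follow from continuity and compactness. For the first, Lemma 5a restricts the attacks to a compact set. Cover $\pi(\mathcal P)$ by finitely many open balls with centers $\theta_j$ and radii $\eta_j=\eta_{\theta_j}$.

*Estimation.* For Theorem 1, Bob draws $\lceil\sqrt n\rceil$ independent uniform positions and sends them together with his symbols at these positions. Call this message $N$. Alice estimates $\hat P$ from the sample. For Theorem 2, $N$ is constant and Alice knows $\pi(\hat P)$ exactly.

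Alice announces an index $J$ such that her estimate is within $\frac32\eta_J$ of $\theta_J$, or $J=1$ if there is no such index. By the Azuma–Hoeffding inequality and the convexity of $\mathcal P$, the following holds except with negligible probability, uniformly over $\mathfrak S$: the type $\hat P$ is within $n^{-1/8}$ of $\mathcal P_{XY}$, and $\|\pi(\hat P)-\theta_J\|\le2\eta_J$.

*Key generation.* Alice generates $V^n$ from $X^n$ by $\kappa_{\theta_J}$. She draws and announces independent uniformly random functions $g_1,g_2,g_3$, whose ranges have sizes
$$\lceil2^{n(h_0-h_1)}\rceil,\qquad\lceil2^{n(h_1+\epsilon)}\rceil,\qquad|\mathcal K|=\lfloor2^{n(C_*-6\epsilon)}\rfloor .$$
She sends $T^n$, $g_1(U^n)$ and $g_2(V^n)$, and she outputs $K_A=g_3(V^n)$.

*Reliability.* For a string $v^n$, let $u^n$ be its letterwise image under $U$, and let $\hat H$ denote empirical conditional entropy. Bob searches for the unique $v^n$ that agrees with the three transmitted values and satisfies
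$$\hat H(v^n|u^n,Y^n)\le h_1+\epsilon/2,\qquad\hat H(v^n|T^n,Y^n)\le h_0+\epsilon/2 .$$
He applies $g_3$ to it. By property 2, the true string satisfies these inequalities except with negligible probability.

By type counting [17], there are at most $2^{n(h_1+\epsilon/2)+o(n)}$ false candidates with $u^n=U^n$. Each passes $g_2$ with probability at most $2^{-n(h_1+\epsilon)}$. There are at most $2^{n(h_0+\epsilon/2)+o(n)}$ candidates with $u^n\neq U^n$. Each passes both $g_1$ and $g_2$ with probability at most $2^{-n(h_0+\epsilon)}$. The error probability is therefore negligible.

*Secrecy.* For the analysis, generate a string $V^n$ and a function $g_1$ for every index $j$, and let Alice use those with $j=J$. Fix $j$ and put
$$\Omega=(Z^n,L,N,J,T^n,g_1,g_1(U^n)).$$
By property 1, Lemma 6 applies with $c_k=h_k+C_*-3\epsilon$ for $k=0,1$. On the event $J=j$, one of the following two cases thus occurs, except with negligible probability. We use Lemma 3b, together with the fact that $(N,J)$ takes $2^{o(n)}$ values.

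- The first case is $P(V^n|U^n,Z^n,L)\le2^{-nc_1}$. Since $V^n$ determines $U^n$,
$$P(V^n|\Omega)\le P(V^n|U^n,Z^n,L,N,J)\le2^{n\epsilon-nc_1}.$$
- The second case is $P(V^n|T^n,Z^n,L)\le2^{-nc_0}$. Then
$$P(V^n|\Omega)\le2^{n(h_0-h_1+\epsilon)-nc_0}.$$

Both bounds equal $2^{-n(h_1+C_*-4\epsilon)}$. The pair $(g_2,g_3)$ has a range of size at most $2\cdot2^{n(h_1+C_*-5\epsilon)}$. Apply Lemma 3a conditionally on $J$ and average over $J$. It follows that $K_A$ is negligibly close to being uniform and independent of $(Z^n,L,F)$. By Lemma 1, the security index tends to zero. All bounds are uniform over $\mathfrak S$, so $C_*$ is achievable.

**Part b) Converse.** Fix $p\in\mathcal P_{XY}$. Let $\mathcal A=\mathcal A(p)$ for Theorem 1 and $\mathcal A=\mathcal A(p_X)$ for Theorem 2. Put
$$C_p=\sup_\kappa\inf_{a\in\mathcal A}\Phi(\kappa,a,p).$$
Let $\epsilon>0$. We show that every protocol as in Definition 3 satisfies $\log|\mathcal K|\le n(C_p+11\epsilon)$, provided that $\delta$ is small and $n$ is a large multiple of a constant $B$. The constants of Steps 1 and 2 are fixed before $\delta$ and $n$.

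*Step 1: A finite family of attacks.* By Lemma 5b, every test channel is approximated, uniformly over $\mathcal A$, by a member of a compact family. For each member, choose a nearly optimal attack. It remains nearly optimal in a neighborhood of that member. A finite subcover gives attacks $a^{(1)},\dots,a^{(m)}\in\mathcal A$ such that
$$\min_k\Phi(\kappa,a^{(k)},p)\le C_p+\epsilon\quad\text{for every }\kappa.\tag{7}$$

Let $\Delta$ be the simplex of PDs on $\{1,\dots,m\}$. For $\omega\in\Delta$, the attack $a(\omega)\in\mathcal A$ draws a label $k$ according to $\omega$, applies $a^{(k)}$, and appends $k$ to $S$. These attacks have common alphabets. Let $\mathcal E$ be the alphabet of $E$, and choose $B\ge\bar r/\epsilon$.

A vector $\boldsymbol\omega\in\Delta^B$ prescribes the attack $a(\omega_b)$ in block $b$. Fix a finite grid $\Delta'\subset\Delta$. Its mesh depends only on $\epsilon$ and the alphabets, and is specified in Step 5.

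*Step 2: Conditioning on a level set.* Let $(X^n,Y^n)$ be iid with law $p$, run the protocol, and write $K=K_A$. Given $(Y^n,F)$, Bob's randomness is independent of $K$. Hence some function $\hat K$ of $(Y^n,F)$ satisfies $\Pr(K\ne\hat K)<\delta$.

For every $\boldsymbol\omega\in\Delta'^B$, generate a string $E^n$ letter by letter with fresh randomness, all on one probability space. For Theorem 1, use the conditional law of $E$ given $(X,Y)$ under $a(\omega_b)$. For Theorem 2, use the conditional law of $E$ given $X$. In both cases $(E^n,F,K)$ has the law of the memoryless experiment. For Theorem 2 this holds because $(F,K)$ does not depend on Bob's observation.

For each grid vector, consider the $B+2$ statistics
$$\tau=-\log P(K,E^n|F),\qquad\sigma_j=-\log P(O_j|F),\quad0\le j\le B .$$
Let $c=\log(|\mathcal Y||\mathcal E|)+1$. Given $F$, the RV $\hat K$ has at most $|\mathcal Y|^n$ possible values. Hence, for each statistic, the probability that $K=\hat K$ and that the statistic exceeds $cn$ is at most $2^{-n}$.

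By the pigeonhole principle, there is an event $\mathcal G\subset\{K=\hat K\}$ on which every statistic of every grid vector lies in a fixed interval of length $\epsilon n$, and
$$\Pr(\mathcal G)\ge\gamma_0:=\tfrac12\lceil c/\epsilon+1\rceil^{-(B+2)|\Delta'|^B}.$$
The constant $\gamma_0$ does not depend on $\delta$ or $n$. Assume that $\sqrt\delta\le\gamma_0/4$, and let $Q$ be the law conditioned on $\mathcal G$.

*Step 3: A multi-letter bound.* Fix a grid vector. The left side of (6) equals $\tau-\sigma_j$. Therefore (6) holds on $\mathcal G$ with
$$t=\max_j\Big[\mathbb E_Q\tau-\mathbb E_Q\sigma_j-\ell\sum_{b>j}r_b\Big]+2\epsilon n .$$
For large $n$, Lemma 7 gives $\log|\mathcal K|\le t+4\epsilon n$. Under $Q$, the key is a function of $(Y^n,F)$, so $H_Q(K|F)=H_Q(Y^n|F)-H_Q(Y^n|K,F)$. Lemma 4 now yields
$$\log|\mathcal K|\le\max_j\Gamma_j+7\epsilon n,\tag{8}$$
where the following expression is evaluated under $Q$:
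$$\Gamma_j=H(Y^n|F)-H(O_j|F)+H(E^n|K,F)-H(Y^n|K,F)-\ell\sum_{b>j}r_b .\tag{9}$$

*Step 4: Restoring memoryless channels.* The unconditioned law factors as
$$P(x^n,y^n,e^n)\,\alpha(f,k|x^n)\,\beta(f|y^n).$$
Here $\alpha$ is the probability that Alice produces her messages in $f$ and the key $k$ when she receives Bob's messages in $f$. The factor $\beta\le1$ is the corresponding probability for Bob's messages. The bound on the feedback size gives $\sum_{f,k}\alpha(f,k|x^n)\le2^{n\delta}$.

Put $\xi=\delta+\frac1n\log\frac1{\gamma_0}$. Then $Q\le2^{n\xi}P(x^n,y^n,e^n)\,\hat\alpha(f,k|x^n)$, where $\hat\alpha=2^{-n\delta}\alpha$ is a sub-probability kernel. By the chain rule,
$$D(Q_{X^n}\|p_X^n)+D(Q_{Y^nE^n|X^nFK}\,\|\,P_{Y^nE^n|X^n}\,|\,Q)\le n\xi.\tag{10}$$

For an arbitrary $\boldsymbol\omega\in\Delta^B$, define a new law $Q_{\boldsymbol\omega}$ as follows. Draw $(X^n,F,K)$ from $Q$. Then draw each $(Y_i,E_i)$ afresh from $X_i$, through the channel belonging to its block. Let $\Gamma_j(\boldsymbol\omega)$ be the value of (9) under $Q_{\boldsymbol\omega}$. For small $\xi$, Lemma 2 together with (8) and (10) gives
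$$\log|\mathcal K|\le\max_j\Gamma_j(\boldsymbol\omega)+8\epsilon n\quad\text{for every }\boldsymbol\omega\in\Delta'^B.\tag{11}$$

*Step 5: Choosing the attack by a fixed point.* Let $O_{j,i}$ be the $i$-th letter of $O_j$, and let $O_j^{i-1}$ consist of its first $i-1$ letters. Under $Q_{\boldsymbol\omega}$, define
$$U_i=(F,E^{i-1},Y_{i+1}^n),\qquad V_i=(K,U_i),\qquad T_i^{(j)}=(F,O_j^{i-1},Y_{i+1}^n).$$
Then $V_i-X_i-(Y_i,E_i)$ holds, and $T_i^{(j)}$ is a function of $U_i$. Telescoping, as in the Csiszár sum identity [17], gives
$$H(Y^n|F)-H(O_j|F)=\sum_i\big[H(Y_i|T_i^{(j)})-H(O_{j,i}|T_i^{(j)})\big],$$
$$H(E^n|K,F)-H(Y^n|K,F)=\sum_i\big[H(E_i|V_i)-H(Y_i|V_i)\big].$$
In a block $b\le j$ we have $T_i^{(j)}=U_i$ and $O_{j,i}=E_i$. In a block $b>j$ we have $O_{j,i}=Z_i$.

Choose a uniform position $I$ in block $b$, and append it to all three auxiliary RVs. This defines a channel from $X$ to $V$, a function $U$ of $V$, and functions $T^{(0)},\dots,T^{(b-1)}$ of $U$. The channel depends continuously on $\boldsymbol\omega$. On letters that $X_I$ never takes, we define it by a fixed output symbol.

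Combine this channel with the input $p_X$ and an attack $a(\omega')$, where $\omega'\in\Delta$ is a new variable. Let $f_*(\omega')$ be the first entry of $\Phi$, and let $f_j(\omega')$ be the second entry with $T=T^{(j)}$. Put
$$\Psi_b(\boldsymbol\omega,\omega')=\max\{f_*,f_0,\dots,f_{b-1}\}.$$
By (10) and Pinsker's inequality, the law of $X_I$ is within $\sqrt{B\xi}$ of $p_X$. Compare the telescoping sums with (5) and apply Lemma 1. For small $\xi$, this gives
$$\max_j\Gamma_j(\boldsymbol\omega)\le\ell\sum_{b=1}^B\Psi_b(\boldsymbol\omega,\omega_b)+\epsilon n.\tag{12}$$

The function $\Psi_b$ is jointly continuous. It is also convex in $\omega'$. Indeed, the label of $a(\omega')$ is independent of $X$, so $H(E|V)-H(E|U)$ and $H(E|V)-r(a(\omega'))$ are linear in $\omega'$. The term $-H(Z|T^{(j)})$ is convex, and the remaining terms in (5) are constant.

We claim that
$$\min_{\omega'}\Psi_b(\boldsymbol\omega,\omega')\le C_p+\epsilon\quad\text{for all }\boldsymbol\omega.\tag{13}$$
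By the minimax theorem, it suffices to bound the minimum over $\omega'$ of each convex combination $(1-\lambda)f_*+\lambda\sum_j\rho_jf_j$, where $\rho$ is a PD. Draw an independent index $\tilde J$ according to $\rho$. Consider the test channel $\tilde\kappa$ with output $(\tilde J,V)$ and functions $(\tilde J,U)$ and $(\tilde J,T^{(\tilde J)})$. Its two entries are $f_*$ and $\sum_j\rho_jf_j$. The convex combination is thus at most $\Phi(\tilde\kappa,a(\omega'),p)$. By (7), this is at most $C_p+\epsilon$ at some vertex of $\Delta$, which proves (13).

The correspondence $\boldsymbol\omega\mapsto\prod_b\arg\min_{\omega'}\Psi_b(\boldsymbol\omega,\omega')$ has a closed graph and non-empty convex values. By Kakutani's theorem it has a fixed point $\boldsymbol\omega^*$. From (12) and (13) we obtain
$$\max_j\Gamma_j(\boldsymbol\omega^*)\le n(C_p+2\epsilon).$$

Finally, round $\boldsymbol\omega^*$ to the grid. The labels for the two vectors can be coupled so that each pair $(Y_i,E_i)$ changes with probability at most the mesh. By Lemma 2 and the uniform continuity of $r(a(\cdot))$, a sufficiently fine mesh changes each $\Gamma_j$ by at most $\epsilon n$. Together with (11), this gives $\log|\mathcal K|\le n(C_p+11\epsilon)$. Since $p$ and $\epsilon$ were arbitrary, (1) and (3) follow.

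**Part c) Remaining claims.** Suppose that each $\mathcal I(q)$ has a noisiest member $p(q)$. It maximizes both $H_p(V|U,Y)$ and $H_p(V|T,Y)$ for every test channel. The right side of (2) is then $\inf_q\sup_\kappa\inf_{a\in\mathcal A(q)}\Phi(\kappa,a,p(q))$, which is at least the right side of (3). If Bob's channel is known, then $\mathcal I(q)$ is a singleton and $\mathcal A(p)=\mathcal A(p_X)$, so the common value is (1).

For computability, Lemma 5 bounds all alphabets in (1) at the cost of an explicit, arbitrarily small error. Replace the function $-x\log x$ by a uniformly close polynomial with rational coefficients. Comparing the resulting value with a rational number is a first-order statement about the real field, which is decidable by Tarski's theorem. Bisection then approximates the capacity. ∎

*Proof of Theorem 3.* In (2), take $V=X$ and constant $T,U$. The second entry becomes
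$$\min_{p\in\mathcal I(q)}I_p(X;Y)-I(X;Z)-I(S;X,Z)-R .$$
Since the capacity is non-negative, the lower bound follows.

Now let $(p,a)$ be degraded. Keep the law of $(S,X,Y,Z)$ under $a$, and choose $W$ such that $(X,W)$ has law $p$ and $X-W-(S,Z)$ holds. As channels from $X$, the output $E$ and Bob's observation under $p$ are then equivalent. For every test channel, the first entry of $\Phi$ is therefore zero. By (5), the second entry equals
$$I_p(X;Y|T)-I(X;Z|T)-I(S;X,Z)-R .$$
Degradedness gives $I_p(T;Y)\ge I(T;Z)$, so removing the conditioning on $T$ does not decrease this expression. Hence $\Phi\le G(p,a)$ for all $\kappa$, and (3) completes the proof. ∎

## V. Conclusion

We determined the SK capacity of sources whose statistics are unknown, may depend adversarially on the past, and are accompanied by arbitrary rate-limited leakage. The result is a computable single-letter formula that applies to every convex uncertainty set, with no degradedness assumption. The optimal protocol uses two layers of hashing. The matching attack uses the states of the source as a channel to the eavesdropper.

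Three questions remain open in this model. The first is the strictly one-way capacity when Bob's possible channels have no noisiest member and the source is not degraded. The second is the capacity under a rate constraint on Alice's message. The third is whether the supremum in (1) is attained with a bounded alphabet, since Lemma 5 only bounds the alphabet needed for a given precision.

## References

[1] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[2] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[3] N. Tavangaran, H. Boche, and R. F. Schaefer, "Secret-key generation using compound sources and one-way public communication," arXiv:1601.07513, 2016.

[4] N. Tavangaran, R. F. Schaefer, H. V. Poor, and H. Boche, "Secret-key generation and convexity of the rate region using infinite compound sources," *IEEE Trans. Inf. Forensics Security*, vol. 13, 2018.

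[5] R. A. Chou and M. R. Bloch, "Secret-key generation with arbitrarily varying eavesdropper's channel," in *Proc. IEEE GlobalSIP*, 2013.

[6] M. R. Bloch and J. N. Laneman, "Strong secrecy from channel resolvability," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[7] M. Santha and U. V. Vazirani, "Generating quasi-random sequences from semi-random sources," *J. Comput. Syst. Sci.*, vol. 33, 1986.

[8] S. Beigi, O. Etesami, and A. Gohari, "Deterministic randomness extraction from generalized and distributed Santha–Vazirani sources," arXiv:1412.6641, 2014.

[9] U. M. Maurer, "Conditionally-perfect secrecy and a provably-secure randomized cipher," *J. Cryptology*, vol. 5, 1992.

[10] S. Watanabe and Y. Oohama, "Privacy amplification theorem for bounded storage eavesdropper," in *Proc. IEEE ITW*, 2012.

[11] F. Dupuis, O. Fawzi, and R. Renner, "Entropy accumulation," *Commun. Math. Phys.*, vol. 379, 2020.

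[12] I. Csiszár and P. Narayan, "Common randomness and secret key generation with a helper," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[13] Y.-K. Chia and A. El Gamal, "Three-receiver broadcast channels with common and confidential messages," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[14] O. Gossner, P. Hernández, and A. Neyman, "Optimal use of communication resources," *Econometrica*, vol. 74, 2006.

[15] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[16] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[17] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[18] A. Winter, "Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints," *Commun. Math. Phys.*, vol. 347, 2016.

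[19] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[20] M. Hayashi, H. Tyagi, and S. Watanabe, "Secret key agreement: General capacity and second-order asymptotics," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[21] R. Ahlswede and P. Gács, "Spreading of sets in product spaces and hypercontraction of the Markov operator," *Ann. Probab.*, vol. 4, 1976.
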